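\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\muG}{\mu_\Gamma^+}

\begin{document}

\title{Optimal dimension bounds and handle decompositions for locally
conformally flat manifolds with Schouten tensor in a convex cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest possible topological dimension of the singular set of a
complete conformal metric on the sphere whose Schouten eigenvalues lie in a
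given convex cone. This yields optimal vanishing theorems for homotopy groups,
and a handle decomposition theorem, for locally conformally flat manifolds. For
the $\sigma_k$-curvature we also show that Gonz\'alez's bound $(n-2k)/2$ on the
Hausdorff dimension cannot be lowered.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n\ge3$. Its
Schouten tensor is
\[
A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}\,g\Big),
\]
and $\lambda(A_g)$ stands for the vector of eigenvalues of $g^{-1}A_g$. We write
$\sigma_k$ for the elementary symmetric functions on $\RR^n$ and put
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We consider sets
$\Gamma\subset\RR^n$ such that
\begin{gather}
\Gamma\text{ is an open convex cone, invariant under permutations of coordinates},
\label{G1}\\
\Gamma_n\subset\Gamma\subset\Gamma_1,\label{G2}
\end{gather}
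and complete locally conformally flat metrics which satisfy
\begin{equation}\label{adm}
\lambda(A_g)\in\bar\Gamma .
\end{equation}

Such metrics have $R_g\ge0$, so the Liouville theorem of Schoen and Yau
\cite{SY} applies to them. In the form completed by Lesourd, Unger and Yau
\cite{LUY} and Chodosh and Li \cite{CL}, it reads:
\begin{equation}\label{Liou}
\parbox{0.84\textwidth}{\emph{A conformal immersion into $\Sp^n$ of a complete
$n$-manifold with $R_g\ge0$ is injective, and the boundary of its image has zero
Newtonian capacity.}}
\end{equation}
Thus the universal cover of $M$ is a domain $\Omega=\Sp^n\setminus\Sigma$ with a
complete conformal metric. We call $\Sigma$ the singular set. The problem
addressed here is how large $\Sigma$ can be under \eqref{adm}, and what
\eqref{adm} implies about the topology of $M$. We write $\dim$ for the
topological (covering) dimension and $\dim_H$ for the Hausdorff dimension.

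The basic examples are the products $\HH^q\times\Sp^{n-q}$. Their singular sets
are round spheres $\Sp^{q-1}$, and their Schouten eigenvalues are
$\frac12\ee_q$, where
\[
\ee_q=(\underbrace{-1,\dots,-1}_{q},\underbrace{1,\dots,1}_{n-q}).
\]
For $2\le k<n/2$, let $d_{k,n}$ be the largest value of $d$ at which the
coefficient of $t^k$ in $(1+t)^{(n+d)/2}(1-t)^{(n-d)/2}$ vanishes, and let
$p_k(n)=(n-2-d_{k,n})/2$. Then $0<p_k(n)<(n-2)/2$ and (see
\cite[Lemma 2.1]{LLM})
\begin{equation}\label{pk}
\ee_{p+1}\in\Gamma_k\iff p<p_k(n),\qquad
\ee_{p+1}\in\bar\Gamma_k\iff p\le p_k(n).
\end{equation}
For instance,
\[
p_2(n)=\frac{n-2-\sqrt n}2,\qquad p_3(n)=\frac{n-2-\sqrt{3n-2}}2 .
\]

The known restrictions on general singular sets go through the Hausdorff
dimension. For $\Gamma_1$, Schoen and Yau \cite{SY} obtained the bound
$(n-2)/2$ and deduced the vanishing of homotopy groups; see also Izeki
\cite{Izeki} and Nayatani \cite{Nay}. Chang, Hang and Yang \cite{CHY} treated
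$\Gamma_2$. Gonz\'alez \cite[Theorem 1.1]{Gon} proved that, if $g$ is complete,
$\sigma_1(\lambda(A_g))\ge c>0$ and $\lambda(A_g)\in\bar\Gamma_k$, then
\begin{equation}\label{GonB}
\dim_H\Sigma\le\frac{n-2k}2 .
\end{equation}
By general position, this gives $\pi_j(M)=0$ for $2\le j<n/2+k-1$. For other
cones, see Liu, Ma, Qing and Zhong \cite{LMQZ}.

The examples suggest the smaller threshold $p_k(n)$, and there is evidence for
it of two kinds. On closed manifolds, Guan, Lin and Wang \cite{GLW} used the
Bochner formula to show that the middle Betti numbers vanish, in a range which
for $k=2$ has length about $\sqrt n$. For smooth submanifolds $\Sigma$, Espinal
and Gonz\'alez \cite{EG} constructed metrics of constant $\sigma_2$-curvature
below the threshold, and conjectured that $\dim\Sigma<p_k(n)$ is necessary.
Recently J.~Li, Y.~Liu and X.-N.~Ma \cite{LLM} proved $\dim\Sigma\le p_k(n)$
when $\Sigma$ is a smooth closed submanifold and the $\sigma_k$-curvature is a
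positive constant, and showed that equality can occur.

These works leave open where the truth lies, between $p_k(n)$ and $(n-2k)/2$,
for arbitrary closed sets, and what the correct vanishing range is for homotopy
groups. We settle both questions. The threshold $p_k(n)$ governs the topology,
while $(n-2k)/2$ is the optimal bound for the Hausdorff dimension. The two
topological theorems hold for all cones.

\begin{theorem}\label{ThmOpen}
Suppose that $\Gamma$ satisfies \eqref{G1}, \eqref{G2}, and that
$\ee_q\notin\bar\Gamma$ for some $2\le q\le n-1$. Let $g$ be a complete
conformal metric on a domain $\Omega=\Sp^n\setminus\Sigma$ satisfying
\eqref{adm}. Then
\[
\dim\Sigma\le q-2 .
\]
Moreover, every complete locally conformally flat manifold $(M^n,g)$ satisfying
\eqref{adm} has
\[
\pi_j(M)=0\qquad\text{for }2\le j\le n-q .
\]
\end{theorem}

No regularity of $\Sigma$, curvature bound or equation is assumed. On closed
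manifolds we can allow $\ee_q\in\partial\Gamma$, and the conclusion is stronger.

\begin{theorem}\label{ThmClosed}
Suppose that $\Gamma$ satisfies \eqref{G1}, \eqref{G2}, and that
$\ee_q\notin\Gamma$ for some $2\le q\le n-1$. Let $(M^n,g)$ be a closed locally
conformally flat manifold with $\lambda(A_g)\in\Gamma$. Then the singular set of
its universal cover has $\dim\Sigma\le q-2$, and $\pi_j(M)=0$ for
$2\le j\le n-q$.

Furthermore, $\pi_1(M)$ has torsion-free subgroups of finite index, and each
corresponding cover $M'$ is the boundary of a compact aspherical
$(n+1)$-manifold built from handles of index at most $q-1$. In particular,
$\pi_1(M')$ has a finite classifying space of dimension at most $q-1$, and
\[
H_j(M';\ZZ)=0\qquad\text{for }q\le j\le n-q .
\]
\end{theorem}

Both theorems are optimal. If $\ee_{q-1}\in\bar\Gamma$, then
$\HH^{q-1}\times\Sp^{n-q+1}$ satisfies \eqref{adm}, its singular set has
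dimension $q-2$, and its homotopy group $\pi_{n-q+1}$ is non-trivial. If
$\ee_{q-1}\in\Gamma$, the products of $\Sp^{n-q+1}$ with closed hyperbolic
$(q-1)$-manifolds (circles when $q=2$) serve the same purpose for Theorem
\ref{ThmClosed}.

One cone covered by Theorem \ref{ThmClosed} is given by
\[
(n-q)\sum_{i\in I}\lambda_i+q\sum_{i\notin I}\lambda_i>0
\quad\text{whenever }|I|=q .
\]
On a locally conformally flat manifold, this is the positivity of the curvature
term in the Bochner formula for $q$-forms. So the hypothesis which classically
gives the vanishing of one Betti number gives, on a finite cover, a handle
decomposition of a filling.

For the cones $\Gamma_k$, the two theorems and \eqref{pk} give:

\begin{corollary}\label{Cor}
Let $2\le k<n/2$.
\begin{enumerate}[(a)]
\item If a complete conformal metric on a domain $\Sp^n\setminus\Sigma$ has
$\lambda(A_g)\in\bar\Gamma_k$, then $\dim\Sigma\le p_k(n)$.
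\item If $(M,g)$ is closed and locally conformally flat with
$\lambda(A_g)\in\Gamma_k$, then Theorem \ref{ThmClosed} applies with
$q=\lceil p_k(n)\rceil+1$. For $k=2$ we get $\pi_j(M)=0$ for
$2\le j\le(n+\sqrt n)/2$.
\end{enumerate}
\end{corollary}

Part (a) contains the dimension bound of \cite{LLM}. To describe the situation
for the Hausdorff dimension we use the constant $\muG\in[0,n-1]$ of Li and
Nguyen \cite{LN}, which is determined by $(-\muG,1,\dots,1)\in\partial\Gamma$.
For $\Gamma_k$ it equals $(n-k)/k$.

\begin{theorem}\label{ThmHaus}
Suppose that $\Gamma$ satisfies \eqref{G1}, \eqref{G2} and $\muG>1$. For every
\[
d<\frac n2\cdot\frac{\muG-1}{\muG+1}
\]
there is a closed locally conformally flat manifold with $\lambda(A_g)\in\Gamma$
whose universal cover is the complement in $\Sp^n$ of a Cantor set $\Sigma$ with
$\dim_H\Sigma>d$. If $\Gamma=\Gamma_k$, one can also arrange that
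$\sigma_k(\lambda(A_g))\equiv1$.

Consequently, for $2\le k<n/2$, the supremum of $\dim_H\Sigma$ over all complete
conformal metrics with $\lambda(A_g)\in\Gamma_k$ and
$\sigma_k(\lambda(A_g))\equiv1$ equals $(n-2k)/2$.
\end{theorem}

In particular, for $k=2$ and every $n\ge5$, Corollary \ref{Cor}(a) becomes false
if $\dim$ is replaced by $\dim_H$. We do not decide whether the supremum is
attained, nor do we determine it for general cones.

Our method has a parallel in the proof of the B\^ocher-type theorems in \cite{LN}.
There a supersolution is replaced by its minimum over concentric spheres, and
this function of the radius is compared with the radial solutions. The result is
a convexity property, whose form depends on the position of $\ee_1$ relative to
$\Gamma$. Now concentric spheres are parametrized by a geodesic in $\HH^{n+1}$.
We let center and radius vary together, and use a mean in place of an extremum.
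Convexity along geodesics then becomes subharmonicity along totally geodesic
$q$-planes, and $\ee_q$ takes over the role of $\ee_1$.

To be precise, view $\Sp^n$ as the ideal boundary of $\HH^{n+1}$. Each
$\xi\in\HH^{n+1}$ determines a round metric $g_\xi$ of curvature one, with
normalized volume measure $\sigma_\xi$. For a conformal metric $g$ we define
\begin{equation}\label{phi}
\phi(\xi)=\int_{\Sp^n}w_\xi\,d\sigma_\xi,\qquad\text{where }g=e^{-2w_\xi}g_\xi .
\end{equation}
We use the curvature hypothesis only in the following form: for some constant
$0\le\theta<q/(n-q)$,
\begin{equation}\label{Hq}
\tr_TA_g+\theta\,\tr_{T^\perp}A_g\ge0\quad\text{for every tangent $q$-plane }T .
\end{equation}
The main technical result is the following estimate.

\begin{theorem}\label{ThmKey}
Let $2\le q\le n-1$, and let $g$ be a complete conformal metric on a domain
$\Omega\subset\Sp^n$ satisfying \eqref{Hq}. Then $\phi$ is smooth,
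$|\nabla^j\phi|\le C(n)$ for $j=1,2,3$, and
\[
\tr_V\nabla^2\phi\ge\frac{q-\theta(n-q)}2>0
\]
for every $q$-plane $V$ tangent to $\HH^{n+1}$.
\end{theorem}

Integrals over the ideal boundary, regarded as functions on hyperbolic space,
are familiar from the barycenter method \cite{DE,BCG}. Connell, McReynolds and
Wang \cite{CMW} use such a function, built from the Patterson--Sullivan measure,
to bound Morse indices in terms of the critical exponent. The function
\eqref{phi} is built from the metric instead, and so it detects more than the
Hausdorff dimension. The Morse theory of functions with positive partial traces
goes back to Sha \cite{Sha} and Wu \cite{Wu}. The proof of Theorem
\ref{ThmHaus} is a quantitative version of the connected sum construction of
\cite{GLW}, with necks modeled on the radial solutions of \cite{LN}.

Section \ref{SecModel} derives \eqref{Hq} from the cone conditions and
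constructs the necks. Theorem \ref{ThmKey} is proved in Section \ref{SecKey},
and Theorems \ref{ThmOpen}, \ref{ThmClosed} and \ref{ThmHaus} in Section
\ref{SecMain}. Two elementary lemmas are proved in the appendices.

\section{Model metrics and radially symmetric necks}\label{SecModel}

We denote by $g_0$ the standard metric of $\Sp^n\subset\RR^{n+1}$, and by
$B_r(a)$ its geodesic balls. Recall that if $g=e^{-2w}\hat g$, then
\begin{equation}\label{change}
A_g=A_{\hat g}+\nabla^2w+dw\otimes dw-\tfrac12|\nabla w|^2\hat g ,
\end{equation}
where derivatives are taken with respect to $\hat g$. Also
$A_{g_0}=\frac12g_0$.

The first lemma turns the exclusion of one model metric into a linear
inequality. We prove it in Appendix \ref{AppCone}.

\begin{lemma}\label{LemCone}
Suppose that $\Gamma$ satisfies \eqref{G1}, \eqref{G2}, and let $1\le q\le n-1$.
Then \eqref{Hq} holds with some $0\le\theta<q/(n-q)$ in each of the following
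cases:
\begin{enumerate}[(a)]
\item $\ee_q\notin\bar\Gamma$ and $\lambda(A_g)\in\bar\Gamma$;
\item $\ee_q\notin\Gamma$ and $\lambda(A_g)$ stays in a compact subset of
$\Gamma$.
\end{enumerate}
\end{lemma}

Averaging \eqref{Hq} over all $T$ shows that it implies $R_g\ge0$.

The next lemma is needed only for Theorem \ref{ThmHaus}. It measures how wide a
neck can be fitted into a ball of given radius.

\begin{lemma}\label{LemNeck}
Suppose that $\Gamma$ satisfies \eqref{G1}, \eqref{G2}, and let
$0<\gamma<(\muG-1)/2$. For $0<\rho<1$ there is $\epsilon\in(0,\rho)$ with
\[
C(\gamma)^{-1}\rho^{1+1/\gamma}\le\epsilon\le C(\gamma)\,\rho^{1+1/\gamma}
\]
and the following property. For each $a\in\Sp^n$ there is a smooth conformal
metric $g$ on $\Sp^n\setminus\{a\}$ such that $\lambda(A_g)\in\Gamma$, $g=g_0$
outside $B_\rho(a)$, and, near $\partial B_\epsilon(a)$, $g$ is invariant under
the inversion in that sphere.
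\end{lemma}

\begin{proof}
Let $r$ be the distance to $a$ and $s=\ln\tan(r/2)$, so that
$g_0=\cosh^{-2}s\,(ds^2+g_{\Sp^{n-1}})$. Consider
$g=e^{2\eta(s)}(ds^2+g_{\Sp^{n-1}})$ with $\eta'=\tanh\zeta$. By \eqref{change},
the eigenvalues of $A_g$ relative to the cylinder metric are
$-\eta''-\frac12(1-\eta'^2)$, once, and $\frac12(1-\eta'^2)$, $n-1$ times. Hence
\[
\lambda(A_g)=\frac{e^{-2\eta}}{2\cosh^2\zeta}\,(-1-2\zeta',1,\dots,1).
\]
This belongs to $\Gamma$ if $\zeta'\le\gamma$, because $1+2\gamma<\muG$. The
round metric corresponds to $\zeta=-s$.

Put $s_0=\ln\tan(\rho/2)<0$ and $s_1=(1+1/\gamma)(s_0-1)$. The function
$\min\{-s,\gamma(s-s_1)\}$ has its corner at $s_0-1$. Mollifying it with an even
kernel of small support, we obtain a smooth $\zeta$ with $\zeta'\le\gamma$,
$\zeta=-s$ for $s\ge s_0$, and $\zeta=\gamma(s-s_1)$ near $s_1$. Choose the
constant of integration so that $\eta=-\ln\cosh s$ for $s\ge s_0$. Near $s_1$,
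\begin{equation}\label{neck}
\eta=\gamma^{-1}\ln\cosh\big(\gamma(s-s_1)\big)+\text{const},
\end{equation}
which is invariant under the inversion $s\mapsto2s_1-s$. Define $\epsilon$ by
$\tan(\epsilon/2)=e^{s_1}$.
\end{proof}

In the limiting case $2\gamma=\muG-1$, \eqref{neck} is the radial solution
\[
(C_3|x|^{1-\muG}+C_4)^{\frac{n-2}{\muG-1}}
\]
of \cite[Theorem 2.2]{LN}, written on the cylinder.

\section{Key Hessian estimate}\label{SecKey}

In this section $g=e^{-2w}g_0$ is a complete metric on a domain
$\Omega=\Sp^n\setminus\Sigma$, and $R_g\ge0$.

We use two models of $\HH^{n+1}$. In the unit ball,
\[
g_\xi=v_\xi^{-2}g_0,\qquad v_\xi(y)=\frac{|y-\xi|^2}{1-|\xi|^2},\qquad
w_\xi=w-\ln v_\xi .
\]
The family $g_\xi$ is equivariant under M\"obius transformations. Therefore an
estimate for $\phi$ with constants independent of $g$ only needs to be checked
at $\xi=0$. In the upper half-space, we always place $\infty$ in $\Omega$ and
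write $\xi=(x,t)$ and $g=e^{-2W}|dy|^2$. Then
\begin{equation}\label{half}
g_\xi=\Big(\frac{2t}{t^2+|y-x|^2}\Big)^2|dy|^2,\qquad
w_\xi(y)=W(y)+\ln\frac{2t}{t^2+|y-x|^2}.
\end{equation}

We begin with the properties of $\phi$ which depend only on the sign of the
scalar curvature.

\begin{lemma}\label{LemBasic}
\begin{enumerate}[(a)]
\item Each $w_\xi$ extends to an integrable, upper semicontinuous function
$\Sp^n\to[-\infty,\infty)$. The function $\phi$ is smooth and, with $C=C(n)$,
\[
\phi(\xi)\ge\max w_\xi-C,\qquad
\int e^{-w_\xi}d\sigma_\xi\le Ce^{-\phi(\xi)},\qquad
|\nabla^j\phi|\le C\quad(j=1,2,3).
\]
\item If $x\in\RR^n$ and $\int_0^1e^{-\phi(x,t)}\,t^{-1}dt<\infty$, then
$x\in\Omega$.
\item $w(y)\to-\infty$ as $y\to\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{Liou}, $\partial\Omega$ has zero capacity. It therefore does not
separate $\Sp^n$, so that $\Sigma=\partial\Omega$, and it has measure zero. The
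function $u=e^{-(n-2)w/2}$ is a positive supersolution for the conformal
Laplacian of $g_0$ in $\Omega$. Since $\Sigma$ is polar, $u$ extends to a lower
semicontinuous supersolution on $\Sp^n$. Thus
\[
u(y)=\int_{\Sp^n}|y-z|^{2-n}\,d\nu(z)
\]
for a finite positive measure $\nu$. We get $\min u\ge2^{2-n}\nu(\Sp^n)>0$, and
$\|u\|_{L^s}\le C\nu(\Sp^n)$ for $0<s<n/(n-2)$. Taking $s=2/(n-2)$ and writing
$m=\max w$, we obtain
\[
\int e^{m-w}\,d\sigma_0\le C,\qquad\text{and hence}\qquad
\int|m-w|\,d\sigma_0\le C .
\]
As $\phi(0)\le m$, the first two estimates follow at $\xi=0$. Next,
$d\sigma_\xi=v_\xi^{-n}d\sigma_0$ is a probability measure, so
\begin{equation}\label{phiball}
\phi(\xi)=m+\int(w-m-\ln v_\xi)\,v_\xi^{-n}\,d\sigma_0 .
\end{equation}
Differentiation under the integral sign gives the smoothness of $\phi$ and the
bounds for its derivatives at $\xi=0$.

(b) For $|y-x|<t$, \eqref{half} gives $e^{-w_\xi}\ge\frac t2e^{-W}$ and
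$d\sigma_\xi\ge c\,t^{-n}dy$. By (a),
\[
t^{1-n}\int_{|y-x|<t}e^{-W}dy\le Ce^{-\phi(x,t)} .
\]
Integrating against $dt/t$ and using Fubini's theorem, we find
\[
\int_{|y-x|<1/2}|y-x|^{1-n}e^{-W(y)}\,dy<\infty .
\]
So there is a unit vector $\omega$ with
$\int_0^{1/2}e^{-W(x+r\omega)}dr<\infty$ and $x+r_0\omega\in\Omega$ for some
$r_0\in(0,1/2)$. Suppose that $x\in\Sigma$. Follow the segment from
$x+r_0\omega$ towards $x$ until it first meets $\Sigma$. This is a divergent
curve in $\Omega$ of finite $g$-length, which contradicts completeness.

(c) If the extended function satisfies $W(x)>-\infty$, then (a) and \eqref{half}
give $\phi(x,t)\ge W(x)-\ln t-C$, and $x\in\Omega$ by (b). Hence $w=-\infty$ on
$\Sigma$, and (c) follows from upper semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmKey}]
In view of Lemma \ref{LemBasic}, only the lower bound remains. We may take
$\xi=0$ and $V=\RR^q\times\{0\}\subset\RR^{n+1}$. Write points of $\Sp^n$ as
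$y=(y',y'')\in\RR^q\times\RR^{n+1-q}$, and set
\[
h=|y''|^2,\qquad Y=(n+1)|y'|^2-q,\qquad\tau=q+\theta(n-q).
\]
On $(\Sp^n,g_0)$ we have
\begin{equation}\label{h}
\Delta h=2Y,\qquad|\nabla h|^2=4h(1-h).
\end{equation}

\medskip\noindent\underline{Step 1:} We express the trace as an integral. Let
$e\in\RR^{n+1}$ be a unit vector. Along the unit speed geodesic
$\xi=\tanh(r/2)\,e$ we have $v_\xi=\cosh r-(y\cdot e)\sinh r$. At $r=0$,
\[
\partial_r^2\,v_\xi^{-n}=n\big((n+1)(y\cdot e)^2-1\big),\qquad
\partial_r^2\big(v_\xi^{-n}\ln v_\xi\big)=1-(2n+1)(y\cdot e)^2 .
\]
The mean of $(y\cdot e)^2$ is $1/(n+1)$. Summing over an orthonormal basis of
$V$, we get from \eqref{phiball}
\begin{equation}\label{trace}
\tr_V\nabla^2\phi(0)=n\int wY\,d\sigma_0+\frac{nq}{n+1}.
\end{equation}

\medskip\noindent\underline{Step 2:} We derive a linear differential inequality
for $w$. At a point where $h>0$, let $N$ be the tangent space to the orbit of
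$O(n+1-q)$, acting on $y''$, and let $T=N^\perp$. Then $\dim T=q$ and
$\nabla h\in T$. These are the two factors of the model
$\HH^q\times\Sp^{n-q}$.

The Killing fields $X_{ab}=y_a\partial_b-y_b\partial_a$, $q<a<b\le n+1$, satisfy
$\sum X_{ab}\otimes X_{ab}=h\,\Pi_N$, where $\Pi_N$ is the orthogonal projection
onto $N$. In particular $\sum|X_{ab}|^2=(n-q)h$. A Killing field $X$ has
$\nabla_XX=-\frac12\nabla|X|^2$. Hence, with $D=\sum X_{ab}^2$,
\[
h\,\tr_N\nabla^2w=Dw+\frac{n-q}2\,\nabla h\cdot\nabla w .
\]
Condition \eqref{Hq} is unchanged if traces are taken with respect to $g_0$.
Multiplying it by $h$ and using \eqref{change}, we obtain
\begin{equation}\label{ineq1}
0\le h\Delta w-(1-\theta)\Big(Dw+\frac{n-q}2\nabla h\cdot\nabla w\Big)
+\frac\tau2h-hQ,
\end{equation}
where
\[
Q=\Big(\frac\tau2-1\Big)|\nabla_Tw|^2+\Big(\frac\tau2-\theta\Big)|\nabla_Nw|^2 .
\]
Both coefficients in $Q$ are non-negative, because $\tau\ge q\ge2$ and
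$\tau\ge2\theta(n-q)\ge2\theta$.

The model metric is $h^{-1}g_0$, so we compare $w$ with $\frac12\ln h$.
Expanding $h\,|\nabla_Tw-\nabla h/(2h)|^2\ge0$ and using \eqref{h}, we find
\[
hQ\ge\Big(\frac\tau2-1\Big)\big(\nabla h\cdot\nabla w-(1-h)\big).
\]
Insert this in \eqref{ineq1}. Since $(1-\theta)(n-q)+\tau=n$, the result is
\begin{equation}\label{ineq2}
Lw:=h\Delta w-(1-\theta)Dw-\frac{n-2}2\,\nabla h\cdot\nabla w
\ \ge\ |y'|^2-\frac\tau2 .
\end{equation}
By continuity, \eqref{ineq2} holds in all of $\Omega$.

\medskip\noindent\underline{Step 3:} We integrate \eqref{ineq2} over $\Sp^n$.
Fix a smooth convex function $\chi$ which is constant on $(-\infty,-1]$ and
equals the identity on $[1,\infty)$. Let $w_j=\chi(w+j)-j$. By Lemma
\ref{LemBasic}, $w_j$ is smooth on $\Sp^n$ and $w_j\to w$ in $L^1$. The operator
$L$ has no term of order zero, and its principal part
$h(\tr_T+\theta\tr_N)\nabla^2$ is degenerate elliptic. Therefore
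$Lw_j\ge\chi'(w+j)\,Lw$ in $\Omega$. The right side of \eqref{ineq2} is
non-positive and $0\le\chi'\le1$, so $w_j$ satisfies \eqref{ineq2} on the whole
sphere.

Killing fields are divergence free, so $\int Dw_j\,d\sigma_0=0$. Integrating by
parts and using \eqref{h},
\[
n\int w_jY\,d\sigma_0=\int Lw_j\,d\sigma_0\ge\frac q{n+1}-\frac\tau2 .
\]
Let $j\to\infty$ and substitute in \eqref{trace}. This gives
$\tr_V\nabla^2\phi(0)\ge q-\tau/2$, as required.
\end{proof}

\section{Dimension bounds and topological theorems}\label{SecMain}

Subsection \ref{SSPush} contains an approximation property of the singular set.
Theorems \ref{ThmOpen} and \ref{ThmClosed} are deduced in the two subsections
after it. The proof of Theorem \ref{ThmHaus}, in Subsection \ref{SSHaus}, does
not use Section \ref{SecKey}.

\subsection{Pushing polyhedra off the singular set}\label{SSPush}

\begin{proposition}\label{PropPush}
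Let $2\le q\le n-1$, and let $g$ be a complete conformal metric on a domain
$\Omega=\Sp^n\setminus\Sigma$ satisfying \eqref{Hq}. Let $K$ be a compact
polyhedron with $\dim K\le n-q+1$. Then every continuous map $f:K\to\Sp^n$ is a
uniform limit of continuous maps $K\to\Omega$.
\end{proposition}

\begin{proof}
We lift $f$ into $\HH^{n+1}$ and move it back to the ideal boundary in such a
way that $\phi$ grows linearly along each trajectory.

Work in the upper half-space. Since $\dim K<n$, we may assume after a small
perturbation that $f(K)\subset\RR^n$. The function $b=-\ln t$ has
$|\nabla b|=1$ and $\nabla^2b=g_{\HH}-db\otimes db$. So its derivatives of order
$1,2,3$ are bounded, and $\tr_V\nabla^2b\ge q-1\ge1$ on every $q$-plane. By
Theorem \ref{ThmKey}, there are $c_0,C_0>0$ such that both $\psi=b$ and
$\psi=\phi$ satisfy
\[
\tr_V\nabla^2\psi\ge c_0,\qquad|\nabla^j\psi|\le C_0\quad(j=1,2,3).
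\]
With $\kappa=c_0/(2C_0^2)$ it follows that
\[
\tr_V\nabla^2e^{-\kappa\psi}
=\kappa e^{-\kappa\psi}\big(\kappa|\nabla_V\psi|^2-\tr_V\nabla^2\psi\big)
\le-\frac{\kappa c_0}2\,e^{-\kappa\psi}.
\]
Hence, for every $\delta>0$, the function
\[
\Theta=t^\kappa+\delta\,e^{-\kappa\phi}
\]
satisfies the hypotheses of Lemma \ref{LemDef}, with constants independent of
$\delta$. Let $\vartheta\in(0,1)$ be the number given by that lemma.

Take $t_0>0$ and put $F_0=(f,t_0)$. Choose $\delta$ so small that
$\Theta\circ F_0\le2t_0^\kappa$ on $K$. Applying Lemma \ref{LemDef} repeatedly,
we obtain continuous maps $F_j=(x_j,t_j):K\to\HH^{n+1}$ with
\begin{equation}\label{iter}
d(F_j,F_{j+1})\le1,\qquad\Theta\circ F_{j+1}\le\vartheta\,\Theta\circ F_j .
\end{equation}
Each of the two terms of $\Theta\circ F_j$ is at most $2t_0^\kappa\vartheta^j$.
With $c=-\kappa^{-1}\ln\vartheta>0$, this gives
\begin{equation}\label{growth}
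t_j\le2^{1/\kappa}t_0\,e^{-cj},\qquad\phi\circ F_j\ge cj-C(t_0,\delta).
\end{equation}
The first inequality in \eqref{iter} implies $|x_{j+1}-x_j|\le Ct_j$. So $x_j$
converges uniformly to a continuous map $f':K\to\RR^n$, and $|f'-f|\le Ct_0$
with $C$ independent of $t_0$.

It remains to check that $x=f'(z)$ lies in $\Omega$ for each $z\in K$. Put
$\xi_j=F_j(z)$. Since $\ln\Theta$ is Lipschitz, \eqref{iter} gives
\[
c'|i-j|\le d(\xi_i,\xi_j)\le|i-j|
\]
for some $c'>0$. Thus $(\xi_j)$ is a quasi-geodesic ray converging to $x$. By
the stability of quasi-geodesics \cite[Chapter III.H]{BH}, it lies at finite
Hausdorff distance from the ray $\{(x,t):0<t\le1\}$. So for every $t\le1$ there
is a $j$ with $d((x,t),\xi_j)\le C$, and necessarily $j\ge\ln(1/t)-C$. As $\phi$
is Lipschitz, \eqref{growth} yields
\[
\phi(x,t)\ge c\ln(1/t)-C\qquad\text{for }0<t\le1 .
\]
Lemma \ref{LemBasic}(b) now shows that $x\in\Omega$.
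\end{proof}

\begin{corollary}\label{CorPush}
Under the hypotheses of Proposition \ref{PropPush}, $\dim\Sigma\le q-2$ and
$\pi_j(\Omega)=0$ for $1\le j\le n-q$.
\end{corollary}

\begin{proof}
Let $U\subset\Sp^n$ be open, let $j\le n-q+1$, and let
$f:(D^j,\partial D^j)\to(U,U\setminus\Sigma)$ be continuous. If
$f':D^j\to\Omega$ is close enough to $f$, then the homotopy from $f$ to $f'$
along shortest geodesics stays in $U$ and keeps $\partial D^j$ in
$U\setminus\Sigma$. Hence the pair $(U,U\setminus\Sigma)$ is
$(n-q+1)$-connected.

For $U=\Sp^n$, the exact homotopy sequence gives the assertion about
$\pi_j(\Omega)$. For general $U$ we get $H_j(U,U\setminus\Sigma;\ZZ)=0$ for
$j\le n-q+1$. By Alexander duality,
\[
\check H^i_c(U\cap\Sigma;\ZZ)\cong H_{n-i}(U,U\setminus\Sigma;\ZZ)=0
\qquad\text{for }i\ge q-1 .
\]
This says that the integral cohomological dimension of $\Sigma$ is at most
$q-2$. By Alexandroff's theorem \cite{Alex}, the integral cohomological
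dimension of a compact subset of Euclidean space equals its covering dimension.
\end{proof}

\subsection{Proof of Theorem \ref{ThmOpen}}

By Lemma \ref{LemCone}(a), \eqref{Hq} holds, so the first assertion follows from
Corollary \ref{CorPush}. For the second, \eqref{Liou} shows that the developing
map identifies the universal cover of $M$ with a domain $\Omega\subset\Sp^n$.
The lifted metric is complete, and $\pi_j(M)=\pi_j(\Omega)$ for $j\ge2$. Apply
Corollary \ref{CorPush} again. \hfill$\square$

\subsection{Proof of Theorem \ref{ThmClosed}}

By Lemma \ref{LemCone}(b), \eqref{Hq} holds. The assertions about $\Sigma$ and
$\pi_j(M)$ follow as above.

The deck transformations of the universal cover $\Omega$ are conformal. They
therefore extend to M\"obius transformations, and $\pi_1(M)$ becomes a finitely
generated discrete group of isometries of $\HH^{n+1}$. By Selberg's lemma it has
a torsion-free subgroup of finite index. Let $G$ be any such subgroup. It acts
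freely and properly on $\HH^{n+1}\cup\Omega$, so
\[
X=(\HH^{n+1}\cup\Omega)/G
\]
is a smooth aspherical manifold with boundary $M'=\Omega/G$. The lifted metric
$g$ is $G$-invariant, and hence so is $\phi$.

We claim that $X$ is compact. Fix a compact set $E\subset\Omega$ whose
$G$-translates cover $\Omega$, and let $\xi\in\HH^{n+1}$. By Lemma
\ref{LemBasic}, $w_\xi$ attains its maximum at some $y\in\Omega$. After moving
$\xi$ by an element of $G$, we may assume that $y\in E$. Taking the trace of
\eqref{change} at $y$, with $\hat g=g_\xi$, gives
\[
0<\min_MR_g\le n(n-1)\,e^{2w_\xi(y)} .
\]
Since $w_\xi=w-\ln v_\xi$ and $w$ is bounded above, it follows that
$|y-\xi|^2\le C(1-|\xi|^2)$ in the ball model, with $C$ independent of $\xi$.
The set of points of the closed ball which satisfy this inequality for some
$y\in E$ is compact. It is contained in $\HH^{n+1}\cup E$ and contains $E$. So
it maps onto $X$, which proves the claim.

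Next we examine $\phi$ near $\partial X$. By \eqref{half},
\[
\phi(x,t)=c_n\int_{\RR^n}\frac{W(x+tz)}{(1+|z|^2)^n}\,dz-\ln t+c_n' .
\]
The function $W$ is locally integrable, continuous in $\Omega\cap\RR^n$, and of
logarithmic growth at infinity. Applying $t\partial_t$ or $t\nabla_x$ to the
integral replaces its kernel by one of mean zero and size $O((1+|z|)^{-2n})$.
Hence, as $t\to0$,
\[
\phi\to+\infty,\qquad t\,\partial_t\phi\to-1,\qquad t\,\nabla_x\phi\to0,
\]
locally uniformly for $x\in\Omega\cap\RR^n$. The point $\infty$ can be chosen
anywhere in $\Omega$. So, if we fix a smooth vector field on $X$ which points
outward along $\partial X$, then near $\partial X$ the function $\phi$ has
positive derivative along it and tends to $+\infty$. For large $\Lambda$, the
set $X_\Lambda=\{\phi\le\Lambda\}$ is thus obtained from $X$ by removing a
collar. It is diffeomorphic to $X$, and $\phi$ has no critical points on
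$\partial X_\Lambda$.

By Theorem \ref{ThmKey}, $\nabla^2\phi$ has positive trace on every $q$-plane. A
$C^2$-small perturbation, supported in the interior of $X_\Lambda$, preserves
this property and makes $\phi$ a Morse function. Every critical point then has
index at most $q-1$. This gives the handle decomposition.

In particular, $X$ is homotopy equivalent to a finite complex of dimension at
most $q-1$, and $H_j(X;\ZZ)=0$ for $j\ge q$. The dual decomposition builds $X$
from $M'$ with handles of index at least $n-q+2$. So the inclusion $M'\subset X$
induces an isomorphism of fundamental groups, and $H_j(X,M';\ZZ)=0$ for
$j\le n-q+1$. The exact sequence of the pair gives $H_j(M';\ZZ)=0$ for
$q\le j\le n-q$. \hfill$\square$

\subsection{Proof of Theorem \ref{ThmHaus}}\label{SSHaus}

Choose $0<\gamma<(\muG-1)/2$ so that
\[
\frac n2\cdot\frac\gamma{1+\gamma}>d .
\]
For small $\rho$, pick points $a_1,\dots,a_{2N}\in\Sp^n$ at mutual distances at
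least $3\rho$, with $N\ge c(n)\rho^{-n}$. Modify $g_0$ in each ball
$B_\rho(a_i)$ by Lemma \ref{LemNeck}. This gives a metric with
$\lambda(A_g)\in\Gamma$ on
\[
P=\Sp^n\setminus\bigcup_{i=1}^{2N}B_\epsilon(a_i).
\]

Let $\iota_i$ be the inversion in $\partial B_\epsilon(a_i)$. The balls have
disjoint closures, so the $\iota_i$ generate a classical reflection group. Its
limit set $\Sigma$ is a Cantor set, and $P$ is a fundamental domain for its
action on the simply connected set $\Omega=\Sp^n\setminus\Sigma$. Our metric is
invariant under $\iota_i$ near $\partial B_\epsilon(a_i)$, so it extends to a
smooth invariant metric on $\Omega$. The subgroup of even words is a Schottky
group. It acts freely on $\Omega$, and the quotient $M$ is the double of $P$.
Thus $M$ is closed and locally conformally flat, and $\lambda(A_g)\in\Gamma$ on
$M$.

We now estimate $\dim_H\Sigma$. The map $\iota_i$ is the restriction of the
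inversion of $\RR^{n+1}$ with center $c_i=a_i/\cos\epsilon$ and radius
$\tan\epsilon$. Hence
\[
|\iota_ix-\iota_iy|=\frac{\tan^2\epsilon}{|x-c_i|\,|y-c_i|}\,|x-y| .
\]
If $x\in\bar B_\epsilon(a_j)$ with $j\ne i$ and $\rho$ is small, then
$\rho\le|x-c_i|\le3$. Consider the $N^2$ maps $S_{ij}=\iota_i\iota_j$ with
$i\le N<j$. They send $\bigcup_{i\le N}\bar B_\epsilon(a_i)$ to pairwise
disjoint subsets of itself, and on this set
\[
\frac{\epsilon^4}{81}\,|x-y|\le|S_{ij}x-S_{ij}y|
\le\Big(\frac{\tan\epsilon}\rho\Big)^4|x-y| .
\]
For small $\rho$ they are contractions, and their attractor is contained in
$\Sigma$. The attractor of $m$ contractions with disjoint images, each of which
multiplies distances by at least $\beta$, has Hausdorff dimension at least
$\ln m/\ln(1/\beta)$; see \cite[Proposition 9.7]{Fal}. Therefore
\[
\dim_H\Sigma\ge\frac{2\ln(c(n)\rho^{-n})}{\ln(81\,\epsilon^{-4})}
\longrightarrow\frac{2n}{4(1+1/\gamma)}=\frac n2\cdot\frac\gamma{1+\gamma}
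\qquad\text{as }\rho\to0 .
\]
So $\dim_H\Sigma>d$ when $\rho$ is small.

Finally let $\Gamma=\Gamma_k$, for which
$\frac n2(\muG-1)/(\muG+1)=(n-2k)/2$. By the theorem of A.~Li and Y.Y.~Li
\cite{LiLi} and of Guan and Wang \cite{GW}, a closed locally conformally flat
manifold with $\lambda(A_g)\in\Gamma_k$ has a smooth conformal metric with
eigenvalues in $\Gamma_k$ and $\sigma_k\equiv1$. Its lift to $\Omega$ is
complete. Hence the supremum in the theorem is at least $(n-2k)/2$. The reverse
inequality is \eqref{GonB}, which applies because $\sigma_k\equiv1$ gives
$\sigma_1\ge c>0$ by Maclaurin's inequality. \hfill$\square$

\appendix

\section{A deformation lemma}

The following lemma replaces the gradient flow on the non-compact space
$\HH^{n+1}$. Its constant does not degenerate near critical points.

\begin{lemma}\label{LemDef}
Let $\Theta$ be a positive smooth function on $\HH^{n+1}$, and let $c_1,C_1>0$.
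Suppose that
\[
|\nabla^j\Theta|\le C_1\Theta\quad(j=1,2,3),\qquad
\tr_V\nabla^2\Theta\le-c_1\Theta\quad\text{for all $q$-planes }V .
\]
There is $\vartheta=\vartheta(q,c_1,C_1)\in(0,1)$ with the following property.
If $K$ is a compact polyhedron with $\dim K\le n-q+1$ and $F:K\to\HH^{n+1}$ is
continuous, then there is a continuous $F':K\to\HH^{n+1}$ with
\[
d(F,F')\le1,\qquad\Theta\circ F'\le\vartheta\,\Theta\circ F\quad\text{on }K .
\]
\end{lemma}

\begin{proof}
Identify all tangent spaces with $\RR^{n+1}$ by a smooth orthonormal frame. Put
\[
Z=-\nabla\Theta/\Theta,\qquad B=-\nabla^2\Theta/\Theta,\qquad a=c_1/(2q).
\]
The $q$ smallest eigenvalues of $B$ add up to at least $c_1$. So at most $q-1$
eigenvalues are smaller than $2a$. Let $P$ be the positive part of the symmetric
matrix $B-aI$. It depends continuously on the point.

Assume first that $F$ is piecewise linear in the half-space coordinates. We
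claim that the set
\[
\mathcal B=\{\beta\in\RR^{n+1}:\ P(Z+\beta)=0\text{ at some point of }F(K)\}
\]
has measure zero. Given $z_0\in K$, choose $a'\in(a,2a)$ which is not an
eigenvalue of $B(F(z_0))$. Near $F(z_0)$, the eigenspaces of $B$ with
eigenvalues less than $a'$ form a smooth vector bundle of rank at most $q-1$,
and it contains $\ker P$. So $\mathcal B$ is covered by finitely many locally
Lipschitz images of polyhedra of dimension at most $(n-q+1)+(q-1)=n$. The claim
follows.

Let $0<r\le1/2$, and choose $\beta\notin\mathcal B$ with $|\beta|\le ar/8$. Then
\[
e=\frac{P(Z+\beta)}{|P(Z+\beta)|}
\]
is a continuous unit vector field along $F$. It lies in the range of $P$, so
$e\cdot Be\ge a$. Also $(Z+\beta)\cdot e\ge0$, so $Z\cdot e\ge-ar/8$. Define
$F'=\exp_F(re)$. On a unit ball $\Theta$ differs from its value at the center by
a factor of at most $e^{C_1}$. Taylor's formula therefore gives
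\[
\Theta\circ F'\le\Big(1+\frac{ar^2}8-\frac{ar^2}2+C_1e^{C_1}r^3\Big)\Theta\circ F
\le\Big(1-\frac{ar^2}4\Big)\Theta\circ F ,
\]
provided that $r$ is fixed with $C_1e^{C_1}r\le a/8$ and $ar^2\le1$.

For continuous $F$, apply this to a sufficiently close piecewise linear
approximation. The lemma follows with $\vartheta=1-ar^2/8$.
\end{proof}

\section{Proof of Lemma \ref{LemCone}}\label{AppCone}

Separate $\ee_q$ from the convex cone by a linear functional $\ell$ which is
positive on $\Gamma$. We can arrange $\ell(\ee_q)<0$ in case (a), and
$\ell(\ee_q)\le0$ in case (b). These properties persist when $\ell$ is averaged
over the permutations which fix $\ee_q$. So we may assume that
\[
\ell(\lambda)=\alpha\sum_{i\le q}\lambda_i+\beta\sum_{i>q}\lambda_i .
\]
Since $\Gamma\supset\Gamma_n$, the coefficients are non-negative and not both
zero. Since $\alpha q\ge\beta(n-q)$, we have $\alpha>0$. Divide by $\alpha$ and
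put $\theta=\beta/\alpha$. Then $0\le\theta\le q/(n-q)$, and the second
inequality is strict in case (a).

In case (b), $\ell$ has a positive lower bound on the compact set formed by all
permutations of the values of $\lambda(A_g)$. So if $\theta=q/(n-q)$, we can
decrease $\theta$ slightly and keep $\ell$ positive on that set.

In both cases, $\ell$ is now non-negative on every permutation of
$\lambda(A_g)$. By Schur's theorem, the diagonal of $A_g$ in any orthonormal
basis is a convex combination of these permutations. Taking a basis whose first
$q$ vectors span $T$, we obtain \eqref{Hq}. \hfill$\square$

\end{document}
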